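# Two players suffice: undecidability of Nash equilibria in simple stochastic games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ummels and Wojtczak proved that the existence of a Nash equilibrium with prescribed payoffs in a turn-based stochastic game is undecidable. They conjectured that it is decidable for two players. The best previous undecidability results need five players for pure strategies and ten for mixed strategies. We refute the conjecture: the problem is undecidable for two players, with pure or mixed strategies, with or without finite memory, and even for a fixed stopping game. The variant asking that a designated player win almost surely is undecidable for three players and decidable for two. Both player counts are therefore optimal. We also prove undecidability for two-player discounted games, for every rational discount factor.

## 1. Introduction

### Definitions

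A *simple stochastic multiplayer game* (a *game*, for short) is a finite directed graph with an initial vertex. Every non-terminal vertex either belongs to a player, who chooses the successor, or is a chance vertex with a rational distribution on its successors. Player $i$ has a set $F_i$ of terminal vertices, and her payoff is the probability of reaching $F_i$. A game is *stopping* if a terminal is reached almost surely under every strategy profile.

A *(mixed) strategy* assigns a distribution on successors to every history ending at a vertex of its player. It is *pure* if it never randomises. It has *finite memory* if the distribution depends only on the current vertex and the state of a deterministic finite automaton reading the history. A profile is a *Nash equilibrium* if no player gains by changing her strategy. It is *subgame perfect* if this holds after every history. Deviations are always unrestricted.

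We study two problems from [UW09].

- **Threshold problem.** Given a game and rational vectors $\mathbf x,\mathbf y$, is there a Nash equilibrium with payoff between $\mathbf x$ and $\mathbf y$?
- **Almost-sure problem.** Given a game, is there a Nash equilibrium in which player 0 wins with probability 1?

The second is a special case of the first. Each has four versions, according to the class of strategies allowed in the equilibrium: mixed, pure, mixed finite-memory, or pure finite-memory. In [UW09], the mixed, pure and pure finite-memory threshold problems are called NE, PureNE and FinNE.

### Previous results

The main theorem of Ummels and Wojtczak [UW09] is that the pure almost-sure problem is undecidable for nine players. Their journal paper [UW11] covers mixed strategies with ten players, and both finite-memory versions with fourteen. Das, Krishna, Manasa, Trivedi and Wojtczak [DKMTW15] reduced the number to five for the two pure versions. Ten is still the bound quoted for mixed strategies by Brice, Henzinger and Thejaswini [BHT26]. In the different model of concurrent games, where players move simultaneously, Bouyer, Markey and Stan [BMS14] proved undecidability for three players.

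In their conclusion, Ummels and Wojtczak [UW09] conjecture "that the problem is decidable for two-player games, even if these are not zero-sum". They also ask whether their lower bounds hold for discounted rewards.

### New results

The table lists the number of players for which undecidability is proved.

| Strategies | Best previous bound | Threshold problem, this paper | Almost-sure problem, this paper |
|---|---|---|---|
| pure | 5 [DKMTW15] | **2** | **3** |
| mixed | 10 [UW11] | **2** | **3** |
| pure finite-memory | 5 [DKMTW15] | **2** | **3** |
| mixed finite-memory | 14 [UW11] | **2** | **3** |

We write $\Sigma^0_1$ for the recursively enumerable sets and $\Pi^0_1$ for their complements.

**Theorem 1.** Consider either

- (a) the threshold problem for two-player stopping games with $\mathbf x=\mathbf y=(\frac12,\frac12)$, or
- (b) the almost-sure problem for three-player stopping games.

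In both cases the mixed and pure versions are $\Pi^0_1$-complete, the pure finite-memory version is $\Sigma^0_1$-complete, and the mixed finite-memory version is $\Sigma^0_1$-hard. The hardness statements also hold for subgame-perfect equilibria.

**Theorem 2 (the player counts are optimal).** In all four versions, the one-player threshold problem is in P and the two-player almost-sure problem is in NP.

The game need not even be part of the input.

**Theorem 3.** There is a fixed two-player stopping game for which
$$\{x\in\mathbb Q : (x,1-x)\text{ is the payoff of a Nash equilibrium}\}$$
is $\Pi^0_1$-complete. There is another for which the corresponding set for finite-memory equilibria is $\Sigma^0_1$-complete. Neither set changes if the equilibria are required to be pure, subgame perfect, or both.

**Theorem 4.** For every rational $\beta\in(0,1)$ there is a fixed two-player turn-based stochastic game with $\beta$-discounted rewards for which
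$$\{y\in\mathbb Q : (y,-y)\text{ is the payoff of a Nash equilibrium}\}$$
is $\Pi^0_1$-hard. There is another for which the finite-memory analogue is $\Sigma^0_1$-hard. Again, the equilibria may be required to be pure, subgame perfect, or both.

### Method

The earlier turn-based reductions use separate groups of players to check counter updates. We instead consider two-player equilibria whose payoffs sum to 1. Randomisation then adds nothing, because when one player is indifferent so is the other. The difficulty is that a continuation payoff is now a single real number, and the only available test on it is an inequality. Section 4, the core of the paper, shows that such tests can force a payoff parameter $\varepsilon^k$ to be followed by exactly $\varepsilon^{f(k)}$, where $f$ simulates a universal machine.

Several ingredients are borrowed. Exit moves as inequality tests, and counters stored in exponents, are used in [UW09], which builds on [BBFK06]. Describing equilibria by self-generating sets of continuation payoffs is due to Abreu, Pearce and Stacchetti [APS90]. Simulating a machine by a map that is affine on residue classes is due to Conway [Con72].

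## 2. From systems of rules to games

A *system* consists of finitely many *types*. Each type $X$ has a nonempty finite set of *rules*
$$X\to c+\lambda_1X_1+\dots+\lambda_mX_m. \tag{1}$$
Here $m\ge0$, the $X_j$ are distinct types, $c$ is rational, and the $\lambda_j$ are nonzero rationals of either sign.

A *solution* is a family $(C_X)$ of bounded, possibly empty, subsets of $[0,\infty)$ in which every $y\in C_X$ has a *justification*. This is a rule (1) for $X$ together with numbers $y_j\in C_{X_j}$ such that
$$y=c+\sum_j\lambda_jy_j.$$
Chains of justifications may be infinite. A solution is *finite* if all its sets are finite. Let $\mathrm{Val}(X)$ be the union of the sets $C_X$ over all solutions, and $\mathrm{Val}_{\rm fin}(X)$ the union over all finite solutions.

For $0<\gamma<1$, a system is *$\gamma$-normal* if every rule satisfies $|c|\le\frac14$ and $\sum_j|\lambda_j|=\gamma$. The supremum $M$ of the numbers in a nonempty solution then satisfies $M\le\frac14+\gamma M$, so
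$$M\le\frac1{4(1-\gamma)}. \tag{2}$$

### The game of a system

Fix a $\frac12$-normal system. The players are 1 and 2, and $\bar\imath=3-i$ is the opponent of $i$. The terminals are $\mathsf{win}_1$, $\mathsf{win}_2$ and $\mathsf{none}$, with $F_i=\{\mathsf{win}_i\}$. For each player $i$, type $X$ and rule $\rho$ of the form (1), there are the following vertices.

- $P(X,i)$ belongs to $\bar\imath$, the *proposer*. She either *proposes* a rule $\rho$ for $X$ by moving to $R(\rho,i)$, or *aborts* by moving to $\mathsf{none}$.
- $R(\rho,i)$ belongs to $i$, the *responder*. She either *accepts* by moving to $A(\rho,i)$, or *quits*. Quitting leads to a chance vertex that goes to $\mathsf{win}_i$ or $\mathsf{none}$ with probability $\frac12$ each.
- $A(\rho,i)$ is a chance vertex. It goes to $\mathsf{win}_i$ with probability $\frac14+c$, to $\mathsf{win}_{\bar\imath}$ with probability $\frac14-c$, and to $P(X_j,i_j)$ with probability $|\lambda_j|$. Here $i_j=i$ if $\lambda_j>0$, and $i_j=\bar\imath$ if $\lambda_j<0$.

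Each round ends the play with probability at least $\frac12$, so the game is stopping.

Suppose that the continuation from each $P(X_j,i_j)$ pays $\frac12+y_j$ to $i_j$ and $\frac12-y_j$ to her opponent. Then player $i$'s payoff at $A(\rho,i)$ is
$$\tfrac14+c+\sum_j|\lambda_j|\bigl(\tfrac12+\operatorname{sgn}(\lambda_j)\,y_j\bigr)=\tfrac12+c+\sum_j\lambda_jy_j. \tag{3}$$

**Proposition 5.** Start the game at $P(X,1)$. For every real $y$, the following are equivalent.

1. $y\in\mathrm{Val}(X)$.
2. Some pure subgame-perfect equilibrium has payoff $(\frac12+y,\frac12-y)$.
3. Some Nash equilibrium has payoff $(\frac12+y,\frac12-y)$.

The same holds with $\mathrm{Val}_{\rm fin}$ in 1 and finite-memory equilibria in 2 and 3.

*Proof.* **1 ⇒ 2.** Take a solution with $y\in C_X$ and fix a justification for each of its elements. By (2), all elements lie in $[0,\frac12]$. We define a profile with two modes.

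In *cooperative mode*, at $P(X',i)$, the players remember a number $y'\in C_{X'}$, initially $y$. The proposer proposes the rule that justifies $y'$, and the responder accepts. If chance moves to $P(X_j,i_j)$, the remembered number becomes the corresponding $y_j$.

As soon as a different rule is proposed, the profile switches permanently to *breakdown mode*. In this mode every responder quits and every proposer aborts. The profile is pure, and it has finite memory if the solution is finite.

Cooperative play ends in $\mathsf{win}_1$ or $\mathsf{win}_2$ almost surely. So at $P(X',i)$ with memory $y'$, player $i$ and her opponent receive $\frac12+w$ and $\frac12-w$ for some $w=w(X',y',i)$. By (3),
$$w(X',y',i)-y'=\sum_j\lambda_j\bigl(w(X_j,y_j,i_j)-y_j\bigr).$$
The supremum of $|w(X',y',i)-y'|$ is finite and at most half of itself. Hence $w(X',y',i)=y'$, and the profile has the required payoff.

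From any history and under any profile, the play survives $t$ further rounds with probability at most $2^{-t}$. The one-shot deviation principle therefore applies: a profitable deviation can be truncated to finitely many rounds, and backward induction then yields a profitable deviation at a single history. There are four cases to check.

- A cooperative proposer receives $\frac12-y'\ge0$. Any other move gives her 0.
- A cooperative responder receives $\frac12+y'\ge\frac12$. Quitting gives her $\frac12$.
- A proposer in breakdown mode receives 0 whatever she does.
- A responder in breakdown mode receives $\frac12$. Accepting gives her $\frac14+c\le\frac12$, since the next proposer aborts.

Thus the profile is subgame perfect.

**2 ⇒ 3** is immediate.

**3 ⇒ 1.** Fix such an equilibrium, and let $\mathrm{pay}_i(h)$ be player $i$'s continuation payoff after history $h$. Call $h$ *reached* if it has positive probability. The payoffs sum to 1, so $\mathsf{none}$ has probability 0. Hence at every reached history $h$ nobody aborts or quits with positive probability, and
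$$\mathrm{pay}_1(h)+\mathrm{pay}_2(h)=1. \tag{4}$$

No player can improve her continuation payoff at a reached history, since that would improve her overall payoff. This has two consequences.

First, if a reached history $h$ ends at $R(\rho,i)$, then $\mathrm{pay}_i(h)\ge\frac12$, because $i$ could quit.

Second, suppose player $j$ moves at a reached history $h$. Then $\mathrm{pay}_j(hv)\le\mathrm{pay}_j(h)$ for every successor $v$. Since $\mathrm{pay}_j(h)$ is the average of these numbers, equality holds for each $v$ chosen with positive probability. By (4), such a move also preserves the other player's payoff.

For each type $X'$ define
$$C_{X'}=\{\mathrm{pay}_i(h)-\tfrac12 : i\in\{1,2\},\ h\text{ is reached and ends at }P(X',i)\}.$$
Take such an $h$ and a rule $\rho$ proposed there with positive probability. The responder accepts, and
$$\mathrm{pay}_i(h)=\mathrm{pay}_i\bigl(h\,R(\rho,i)\bigr)=\mathrm{pay}_i\bigl(h\,R(\rho,i)\,A(\rho,i)\bigr)\ge\tfrac12.$$
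All the extensions of this history to the vertices $P(X_j,i_j)$ are reached. So (3) and (4) give a justification of the nonnegative number $\mathrm{pay}_i(h)-\frac12$. Hence $(C_{X'})$ is a solution with $y\in C_X$.

For a finite-memory profile, $\mathrm{pay}_i(h)$ depends only on the last vertex of $h$ and the two memory states. The solution is then finite. ∎

## 3. A universal map on the integers

Fix a two-counter machine for which the set of configurations that lead to halting is $\Sigma^0_1$-complete. Such a machine exists by Minsky [Min67]. Its instructions are numbered $0,\dots,n-1$. Each instruction does one of the following: it halts; it increments a counter and jumps; or it branches on whether a counter is zero, decrementing the counter if it is not.

Write an integer $k\ge n$ as $k=nx+i$ with $x\ge1$ and $0\le i<n$. We let $k$ represent the configuration with instruction $i$ whose counters are the exponents of 2 and 3 in $x$.

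Put $q=6n$ and $I=\{n,\dots,7n-1\}$. Every $k\ge n$ can be written uniquely as $qm+r$ with $m\ge0$ and $r\in I$. Here $r=ns+i$ with $1\le s\le6$, and $x=6m+s$. Let $I_{\rm halt}$ be the set of $r\in I$ whose instruction $i$ halts, and let $I_{\rm go}=I\setminus I_{\rm halt}$. Call $k$ *halting* if $r\in I_{\rm halt}$.

Let $r\in I_{\rm go}$, and let $p\in\{2,3\}$ be the prime of the counter used by instruction $i$. Since $p\mid x$ if and only if $p\mid s$, the next instruction $i'$ depends only on $r$. Set
$$\alpha=\begin{cases}p&\text{for an increment,}\\ 5&\text{for a test with }p\nmid s,\\ 5/p&\text{for a test with }p\mid s.\end{cases}$$
Then $f(k)=n\alpha x+i'$ represents the next configuration. It has the form
$$f(qm+r)=a_rm+b_r\qquad\text{with integers }a_r>q,\quad b_r>r. \tag{5}$$
Indeed $a_r=6n\alpha$ and $b_r=n\alpha s+i'$, and $\alpha s$ is an integer greater than $s$.

The *orbit* of $k$ is the sequence $k,f(k),f^2(k),\dots$, which ends if it reaches a halting number. By (5), orbits are strictly increasing. By the choice of the machine, the set of $k\ge n$ with a finite orbit is $\Sigma^0_1$-complete.

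## 4. A system that iterates $f$

Fix a rational $\eta$ with $0<\eta\le\frac1{100}$, and put $\varepsilon=\eta^2$. The system $\mathcal S$ has types $E$ and $Y$, and types $U_r,V_r$ for each $r\in I_{\rm go}$. Its rules are
$$
\begin{aligned}
&E\to1,\qquad E\to\varepsilon E,\\
&U_r\to\varepsilon^r+3\varepsilon^{b_r+1}, &&\text{(U1)}\\
&U_r\to(1+\eta)E-\eta V_r, &&\text{(U2)}\\
&V_r\to\bigl(1+\eta^{2(a_r-q)-1}\bigr)E-\eta^{2a_r-1}U_r, &&\text{(V)}\\
&Y\to U_r-3\varepsilon Y. &&\text{(Y)}
\end{aligned}
$$
The system $\mathcal S^+$ has one more type $H$ and the additional rules
$$Y\to H,\qquad H\to\varepsilon^qH,\qquad H\to\varepsilon^r\quad(r\in I_{\rm halt}).$$

**Proposition 6.** Let $k\ge n$.

- (a) In $\mathcal S$, we have $\varepsilon^k\in\mathrm{Val}(Y)$ if and only if the orbit of $k$ is infinite.
- (b) In $\mathcal S^+$, we have $\varepsilon^k\in\mathrm{Val}_{\rm fin}(Y)$ if and only if the orbit of $k$ is finite.

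The idea is as follows. Rule (Y) lets $\varepsilon^k$ be followed by $z$ when $\varepsilon^k+3\varepsilon z$ is a value of $U_r$. One pass through (U2) and (V) divides the first summand by $\varepsilon^q$ and the second by $\varepsilon^{a_r}$. After some number $m$ of passes, the two summands must match those of (U1). This forces $k=qm+r$ and $z=\varepsilon^{a_rm+b_r}$. The work lies in showing that nonnegativity excludes every other use of the rules.

### 4.1 The intended solutions

Fix $r\in I_{\rm go}$ and write $a=a_r$, $b=b_r$. For $m\ge0$ put
$$u_m=\varepsilon^{qm+r}+3\varepsilon^{am+b+1},\qquad v_m=\varepsilon^{qm+r}-3\eta\,\varepsilon^{am+b}.$$
By (5), these numbers lie in $[0,2]$. The number $u_0$ is the constant in (U1). Direct substitution gives
$$
\begin{aligned}
u_m&=(1+\eta)\varepsilon^{qm+r}-\eta v_m,\\
v_m&=\bigl(1+\eta^{2(a-q)-1}\bigr)\varepsilon^{qm+r}-\eta^{2a-1}u_{m-1}\qquad(m\ge1),\\
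\varepsilon^{qm+r}&=u_m-3\varepsilon\cdot\varepsilon^{f(qm+r)}.
\end{aligned}
$$

For each number $k'=qm+r$ in the orbit of $k$, put $\varepsilon^{k'}$ into $C_Y$, and do the following.

- If $k'$ is not halting, put $u_0,\dots,u_m$ into $C_{U_r}$, put $v_1,\dots,v_m$ into $C_{V_r}$, and put $1,\varepsilon,\dots,\varepsilon^{k'}$ into $C_E$.
- If $k'$ is halting, put $\varepsilon^r,\varepsilon^{q+r},\dots,\varepsilon^{qm+r}$ into $C_H$.

By the identities above, an infinite orbit gives a solution of $\mathcal S$, and a finite orbit gives a finite solution of $\mathcal S^+$. This proves both "if" statements.

### 4.2 All nonzero values lie near powers of $\varepsilon$

For $0\le\delta\le0.1$ define
$$N_\delta=\{0\}\cup\bigcup_{k\in\mathbb Z}\varepsilon^k[1-\delta,1+\delta],\qquad N=N_{0.1}.$$
These sets are closed, and they are invariant under multiplication by integer powers of $\varepsilon$. The intervals $\varepsilon^k[0.9,1.1]$ are pairwise disjoint. A number in the $k$-th of them is said to have *order* $k$.

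Call $\mu$ *off-scale* if $\mu=d\varepsilon^j$ with $j\in\mathbb Z$ and $3\le d\le3/\eta$. The numbers $3\varepsilon$ and $3\eta$ are off-scale, and so is every odd power of $\eta$.

**Lemma 7.** Let $0\le\delta\le0.06$, $s\in\varepsilon^k[1-\delta,1+\delta]$ and $z\in N$, and let $\mu$ be off-scale. If $s-\mu z\ge0$, then
$$s-\mu z\in\varepsilon^k[1-\delta-0.04,\ 1+\delta].$$
In particular, $s-\mu z$ has order $k$.

*Proof.* This is clear for $z=0$. Otherwise $\mu z\in\varepsilon^l[2.7,\,3.3/\eta]$ for some integer $l$. If $l\le k$, then $\mu z\ge2.7\varepsilon^k>s$, contrary to the hypothesis. So $l\ge k+1$, and $\mu z\le3.3\,\eta\,\varepsilon^k<0.04\,\varepsilon^k$. ∎

**Lemma 8.** Let $0\le\delta\le0.06$, and let $D\subseteq[0,\infty)$ be bounded. Suppose that every $y\in D$ either lies in $N_\delta$ or has the form $s-\mu y'$, where $s\in N_\delta$, $y'\in D$, and $\mu\le\frac12$ is off-scale. Then $D\subseteq N_{\delta+0.04}$.

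*Proof.* Assume $D\neq\emptyset$. Put $N'=N_{\delta+0.04}$ and $\Delta=\sup_{y\in D}\operatorname{dist}(y,N')$, which is finite. Elements of $N_\delta$ have distance 0 from $N'$.

Consider an element $y=s-\mu y'$, and let $z$ be a point of $N'$ nearest to $y'$. The number $z^*=\max(s-\mu z,0)$ lies in $N'$: either it is 0, or $s>0$ and Lemma 7 applies. Since $y\ge0$,
$$|y-z^*|\le|y-(s-\mu z)|=\mu|y'-z|\le\Delta/2.$$
Hence $\Delta\le\Delta/2$, so $\Delta=0$. As $N'$ is closed, $D\subseteq N'$. ∎

For the rest of this section, fix an arbitrary solution $(C_X)$ of $\mathcal S^+$. Solutions of $\mathcal S$ are included, by taking $C_H=\emptyset$.

A positive element of $C_E$ cannot be justified forever by the rule $E\to\varepsilon E$, because $C_E$ is bounded. The same argument applies to $H$. Therefore
$$C_E\subseteq\{0\}\cup\{\varepsilon^j:j\ge0\},\qquad C_H\subseteq\{0\}\cup\{\varepsilon^j:j\text{ is halting}\}. \tag{6}$$

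The constant in (U1) and the $E$-terms of (U2) and (V) thus lie in $N_{0.01}$. Apply Lemma 8 to $D=C_{U_r}\cup C_{V_r}$ with $\delta=0.01$, and then to $D=C_Y$ with $\delta=0.05$. This gives
$$C_{U_r}\cup C_{V_r}\subseteq N_{0.05},\qquad C_Y\subseteq N_{0.09}. \tag{7}$$
In particular, all these sets are contained in $N$.

### 4.3 From approximate to exact values

**Lemma 9.** Let $r\in I_{\rm go}$, $k\in\mathbb Z$ and $z\in N$. If $\varepsilon^k+3\varepsilon z\in C_{U_r}$, then there is an integer $m\ge0$ with $k=qm+r$ and $z=\varepsilon^{a_rm+b_r}$.

*Proof.* Write $a=a_r$, $b=b_r$ and $u=\varepsilon^k+3\varepsilon z$. Since $u\ge\varepsilon^k$ and $C_{U_r}$ is bounded, the integers $k$ for which the hypothesis can hold are bounded below. We may therefore use induction on $k$.

We first show that $u$ has order $k$. If $z$ had order $l<k$, then $u\in\varepsilon^{l+1}[2.7,4.3]$. This interval is disjoint from $N$, contradicting (7). So $z=0$ or $z$ has order at least $k$. Hence $u\in\varepsilon^k[1,1+3.3\varepsilon]$, as claimed.

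Suppose $u$ is justified by (U1). That constant has order $r$, so $k=r$. It follows that $z=\varepsilon^b$, and we take $m=0$.

Otherwise $u=(1+\eta)e-\eta v$ with $e\in C_E$ and $v\in C_{V_r}\subseteq N$. Since $u>0$, we have $e\neq0$, so $e=\varepsilon^j$ for some $j$ by (6). Lemma 7 shows that $u$ has order $j$. Hence $j=k$, and solving for $v$ gives
$$v=\varepsilon^k-3\eta z.$$
As $v\ge0$ and $3\eta$ is off-scale, Lemma 7 shows that $v$ has order $k$.

The number $v$ is justified by (V):
$$v=\bigl(1+\eta^{2(a-q)-1}\bigr)e'-\eta^{2a-1}u',\qquad e'\in C_E,\quad u'\in C_{U_r}\subseteq N.$$
As before, $v>0$ and Lemma 7 force $e'=\varepsilon^k$. Solving for $u'$ gives
$$u'=\varepsilon^{k-q}+3\varepsilon\,(\varepsilon^{-a}z).$$
Since $\varepsilon^{-a}z\in N$, the induction hypothesis gives $m'\ge0$ with $k-q=qm'+r$ and $\varepsilon^{-a}z=\varepsilon^{am'+b}$. Take $m=m'+1$. ∎

*Proof of the "only if" statements of Proposition 6.* Suppose $\varepsilon^k\in C_Y$.

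If $\varepsilon^k$ is justified by a rule (Y), then $\varepsilon^k+3\varepsilon z\in C_{U_r}$ for some $r\in I_{\rm go}$ and some $z\in C_Y\subseteq N$. By Lemma 9, $k$ is not halting and $z=\varepsilon^{f(k)}$. In particular, $\varepsilon^{f(k)}\in C_Y$.

If instead $\varepsilon^k$ is justified by $Y\to H$, then $k$ is halting, by (6).

In $\mathcal S$ only the first case can occur. By induction the orbit of $k$ never reaches a halting number, which proves (a).

In $\mathcal S^+$, induction shows that $C_Y$ contains $\varepsilon^{k'}$ for every $k'$ in the orbit of $k$. Orbits are strictly increasing, so if $C_Y$ is finite then the orbit is finite. This proves (b). ∎

## 5. The lower bounds

### 5.1 Normalising the systems

Given a rational $\gamma\in(0,1)$, take $\eta=\min(\frac1{100},\frac\gamma4)$. We make $\mathcal S$ and $\mathcal S^+$ $\gamma$-normal in two steps.

**Scaling.** Assign levels $\ell(E)=\ell(H)=1$, $\ell(U_r)=\ell(V_r)=2$ and $\ell(Y)=3$. Replace every rule (1) by
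$$X\to\eta^{\ell(X)}c+\sum_j\eta^{\ell(X)-\ell(X_j)}\lambda_jX_j.$$
The solutions of the new system are exactly the families $(\eta^{\ell(X)}C_X)$, where $(C_X)$ solves the old one.

Each original rule has $|c|\le2$. It has at most one term of its own level, with $|\lambda|\le\eta$. It has at most one other term, which is of lower level and has $|\lambda|\le2$. So each new rule has $|c|\le2\eta\le\frac14$ and $\sum_j|\lambda_j|\le3\eta<\gamma$.

**Padding.** Add a type $Z$ with the single rule $Z\to\gamma Z$. Add the term $(\gamma-\sum_j|\lambda_j|)Z$ to every other rule. Boundedness forces $C_Z\subseteq\{0\}$, and $C_Z=\{0\}$ is always allowed. So padding changes neither $\mathrm{Val}$ nor $\mathrm{Val}_{\rm fin}$ for the other types.

The resulting systems are $\gamma$-normal. Proposition 6 holds for them with $\eta^3\varepsilon^k$ in place of $\varepsilon^k$.

### 5.2 Hardness in Theorem 3

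Take $\gamma=\frac12$, and start the games of the two normalised systems at $P(Y,1)$. These games do not depend on $k$. Put $x_k=\frac12+\eta^3\varepsilon^k$. By Propositions 5 and 6:

- $(x_k,1-x_k)$ is an equilibrium payoff of the first game if and only if the orbit of $k$ is infinite;
- $(x_k,1-x_k)$ is a finite-memory equilibrium payoff of the second game if and only if the orbit of $k$ is finite.

This gives $\Pi^0_1$-hardness and $\Sigma^0_1$-hardness, respectively. By Proposition 5, requiring purity or subgame perfection changes neither set.

### 5.3 Hardness in Theorem 1

Again take $\gamma=\frac12$. Given $k\ge n$, add two types $T,T'$ after scaling and before padding, with the rules
$$T\to-\eta T',\qquad T'\to-\eta^4\varepsilon^k+\eta Y.$$
These rules satisfy the bounds needed for padding. All values are nonnegative, so the only possible value of $T$ is 0. It occurs exactly when $T'$ has the value 0, that is, when $Y$ has the value $\eta^3\varepsilon^k$. This holds for both $\mathrm{Val}$ and $\mathrm{Val}_{\rm fin}$.

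Let $G_k$ and $G_k^+$ be the games obtained in this way from $\mathcal S$ and $\mathcal S^+$, started at $P(T,1)$. They are computable from $k$. Propositions 5 and 6 give the following.

- If the orbit of $k$ is infinite, $G_k$ has a pure subgame-perfect equilibrium with payoff $(\frac12,\frac12)$. Otherwise it has no Nash equilibrium whose payoffs sum to 1.
- If the orbit of $k$ is finite, $G_k^+$ has a pure finite-memory subgame-perfect equilibrium with payoff $(\frac12,\frac12)$. Otherwise it has no finite-memory Nash equilibrium whose payoffs sum to 1.

This proves all hardness claims for (a).

For (b), add a player 0 who owns no vertex and has $F_0=\{\mathsf{win}_1,\mathsf{win}_2\}$. The equilibria are unchanged. Player 0 wins almost surely exactly when the payoffs of players 1 and 2 sum to 1. So the same two statements prove all hardness claims for (b).

### 5.4 Proof of Theorem 4

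In a turn-based discounted game, the owner of the current state chooses one of finitely many actions. The action determines a rational reward for each player and a rational distribution on the finitely many states. A player's payoff is the expectation of $\sum_{t\ge0}\beta^t r_t$, where $r_t$ is her reward at step $t$.

Put $\gamma=\beta^2$ and $K=\frac1{4\gamma(1-\gamma)}$. Given a $\gamma$-normal system, use the states $P(X,i)$ and $R(\rho,i)$, with the same owners as before, and an absorbing state with zero rewards. The actions are as follows.

| State | Action | Reward of $i$ | Reward of $\bar\imath$ | Next state |
|---|---|---|---|---|
| $P(X,i)$ | propose $\rho$ | $0$ | $0$ | $R(\rho,i)$ |
| $P(X,i)$ | abort | $-K$ | $-K$ | absorbing |
| $R(\rho,i)$ | accept | $c/\beta$ | $-c/\beta$ | $P(X_j,i_j)$ with probability $\lvert\lambda_j\rvert/\gamma$ |
| $R(\rho,i)$ | quit | $0$ | $-K/\beta$ | absorbing |

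We claim that Proposition 5 holds for this game, with $(y,-y)$ in place of $(\frac12+y,\frac12-y)$.

Suppose the continuation at each $P(X_j,i_j)$ pays $y_j$ to $i_j$ and $-y_j$ to her opponent. Then proposing and accepting $\rho$ gives player $i$
$$\beta\Bigl(\frac c\beta+\beta\sum_j\frac{\lambda_j}{\gamma}\,y_j\Bigr)=c+\sum_j\lambda_jy_j. \tag{8}$$

Given a solution, use the same two-mode profile. By (8) and the contraction argument, now with factor $\gamma$, cooperative play from $P(X',i)$ with memory $y'$ pays $y'$ to $i$ and $-y'$ to $\bar\imath$. By (2), $0\le y'\le K$. The one-shot deviation principle applies to discounted games, and the four checks become the following.

- A cooperative proposer receives $-y'\ge-K$. Any other action gives her $-K$.
- A cooperative responder receives $y'/\beta\ge0$. Quitting gives her 0.
- A proposer in breakdown mode receives $-K$ whatever she does.
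- A responder in breakdown mode receives 0. Accepting gives her $c/\beta-\beta K\le0$, since $\gamma K\ge\frac14$.

Conversely, take a Nash equilibrium with payoff $(y,-y)$. The two rewards of aborting or quitting have negative sum, and those of every other action sum to zero. So nobody aborts or quits at a reached history, and the continuation payoffs there sum to zero. As in Proposition 5, the responder's continuation payoff is at least her quitting payoff, now 0. Every rule proposed with positive probability gives the proposer, and hence also the responder, exactly her continuation payoff at the proposal state. By (8), the continuation payoffs of $i$ at reached histories ending in $P(X',i)$ form a solution. This solution is finite if the profile has finite memory.

This proves the claim. Now apply it to the two normalised systems of §5.1, with initial state $P(Y,1)$ and $y=\eta^3\varepsilon^k$. Proposition 6 gives Theorem 4. ∎

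## 6. The upper bounds

### 6.1 Completing Theorems 1 and 3

The pure finite-memory threshold problem is in $\Sigma^0_1$, as observed in [UW09]. One enumerates the profiles and checks each by solving finite Markov chains and Markov decision processes. By Proposition 5, this also covers the second set in Theorem 3.

It remains to show that the mixed and pure threshold problems for stopping games are in $\Pi^0_1$.

Let the game have $M$ non-terminal vertices, and let $p$ be its least positive chance probability ($p=1$ if there are no chance vertices). Since the game is stopping, the players cannot jointly keep the play inside any nonempty set of non-terminal vertices. So the vertices can be ordered, terminals first, such that every successor of a player's vertex is earlier and some successor of each chance vertex is earlier. Under every profile, the play therefore survives $Mt$ steps with probability at most $d_t=(1-p^M)^t$.

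Let $\mathrm{pay}^t_i$ count only wins within $Mt$ steps. Then $\mathrm{pay}^t_i\le\mathrm{pay}_i\le\mathrm{pay}^t_i+d_t$. For $t\ge1$, let $\Phi_t$ assert that some profile $\sigma$ satisfies, for every player $i$ and every strategy $\tau$ of $i$,
$$\mathbf x_i-d_t\le\mathrm{pay}^t_i(\sigma)\le\mathbf y_i,\qquad \mathrm{pay}^t_i(\sigma_{-i},\tau)\le\mathrm{pay}^t_i(\sigma)+d_t.$$
In the pure version, we also require $\sigma$ to be pure. Only finitely many move probabilities are involved. So $\Phi_t$ is a first-order sentence over the real field, and it is decidable by Tarski's theorem.

An equilibrium within the thresholds witnesses every $\Phi_t$. Conversely, suppose every $\Phi_t$ has a witness. There are countably many histories, so a subsequence of the witnesses converges pointwise. The limit is pure if the witnesses are. Each $\mathrm{pay}_i$ is continuous for pointwise convergence, being the uniform limit of the functions $\mathrm{pay}^t_i$. Since $d_t\to0$, the limit is a Nash equilibrium within the thresholds.

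An instance is therefore positive if and only if all $\Phi_t$ hold, which is a $\Pi^0_1$ condition. This completes the proofs of Theorems 1 and 3. ∎

### 6.2 Proof of Theorem 2

We use two standard facts.

- In a finite Markov decision process, the maximal reachability probabilities are computable in polynomial time. One positional (pure and memoryless) strategy attains them from all vertices [Put94].
- A finite turn-based zero-sum stochastic reachability game has a value at each vertex. The minimiser has a positional strategy that is optimal from all vertices [Con92].

With one player, the equilibria are exactly the optimal strategies. The first fact settles this case.

Now consider a game with players 0 and 1, not necessarily stopping, with initial vertex $v_0$. For a positional profile $\pi$, let $g_\pi(v)$ be the probability of reaching $F_1$ from $v$. For a positional strategy $\tau$ of player 0, let $B_\tau(v)$ be the best payoff that player 1 can obtain against $\tau$ from $v$.

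Call $(\pi,\tau)$ a *witness* if $\pi$ reaches $F_0$ almost surely from $v_0$, and $g_\pi(v)\ge B_\tau(v)$ at every vertex $v$ reachable from $v_0$ under $\pi$. Witnesses can be checked in polynomial time. The next two claims therefore place all four versions in NP.

**A witness yields a pure finite-memory equilibrium in which player 0 wins almost surely.** Both players follow $\pi$, except that player 0 switches permanently to $\tau$ once player 1 deviates. Player 0 receives 1 and cannot improve.

Fix any strategy of player 1. Consider the process that equals $g_\pi$ of the current vertex until she deviates, and $B_\tau$ of the current vertex afterwards. It is a supermartingale. Indeed, steps following $\pi$ preserve $g_\pi$ in expectation, and steps against $\tau$ do not increase $B_\tau$ in expectation. A first deviation from $v$ to $w$ satisfies $B_\tau(w)\le B_\tau(v)\le g_\pi(v)$.

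The process is nonnegative and equals 1 on $F_1$. So player 1 wins with probability at most $g_\pi(v_0)$, which is what she receives by following $\pi$.

**Any equilibrium in which player 0 wins almost surely yields a witness.** Let $\Gamma$ be the subgraph of vertices and edges used with positive probability in the equilibrium. Chance vertices in $\Gamma$ keep all their successors. Every terminal of $\Gamma$ lies in $F_0$, and from every vertex of $\Gamma$ a terminal is reachable within $\Gamma$.

View $\Gamma$ as a Markov decision process in which one controller moves for both players. Let $m(v)$ be the maximal probability of reaching $F_1$ from $v$ in this process. Let $\tau$ be optimal for player 0 in the zero-sum game, on the whole graph, in which she minimises the probability of reaching $F_1$. Then $B_\tau$ is the value of that game.

For $v\in\Gamma$, choose a reached history $h$ ending at $v$. The equilibrium continuation after $h$ stays in $\Gamma$, and player 1 plays a best response there. Hence
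$$m(v)\ge\mathrm{pay}_1(h)\ge B_\tau(v).$$

Choose a positional $\pi$ attaining $m$ on $\Gamma$, and extend it arbitrarily outside $\Gamma$. The set $\{v:m(v)=0\}$ is closed under the edges of $\Gamma$. On this set, redefine $\pi$ to follow shortest paths in $\Gamma$ to a terminal. We still have $g_\pi=m$ on $\Gamma$.

Under $\pi$, a terminal is now reachable from every vertex of $\Gamma$, so one is reached almost surely. All terminals of $\Gamma$ lie in $F_0$. Thus $(\pi,\tau)$ is a witness. ∎
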